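\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omep}{\Omega_\varepsilon}
\newcommand{\Bl}{\mathcal B}

\begin{document}

\title[Approximation of Bloch functions by $H^p$ functions]
{Approximation of Bloch functions by $H^p$ functions: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galanopoulos, Monreal Gal\'an and Pau characterized the closure of
$H^p\cap\Bl$ in the Bloch space $\Bl$ of the unit ball of $\Cn$, for
$0<p<\infty$. We give a simpler proof, in which the tent space inequality
they use is replaced by an application of the chain rule. The
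approximating function does not depend on $p$.
\end{abstract}

\maketitle

\section{Introduction.}

\noindent Write $\D$ for the unit disk and $\T$ for its boundary. An
analytic function $f$ on $\D$ belongs to the Hardy space $H^p$ when its
$L^p$ means over the circles $|z|=r$ are bounded, and to the Bloch space
$\Bl$ when $(1-|z|^2)|f'(z)|$ is bounded. P.~Jones described the closure of
$BMOA$ in $\Bl$ through the size of the sets
$\{z:(1-|z|^2)|f'(z)|\ge\eps\}$; see \cite{GZ}. Building on his idea and on
a duality argument, Monreal Gal\'an and Nicolau \cite{MN} obtained the
following result.

\begin{otherth}
Let $1<p<\infty$. A function $f\in\Bl$ is a limit in $\Bl$ of functions of
$H^p\cap\Bl$ exactly when, for each $\eps>0$, the hyperbolic area of the
part of $\{z:(1-|z|^2)|f'(z)|\ge\eps\}$ lying in the Stolz angle at $\zeta$
belongs to $L^{p/2}(\T)$ as a function of $\zeta$.
\end{otherth}

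\noindent Galanopoulos, Monreal Gal\'an and Pau \cite{GMP} extended this to
all $0<p<\infty$ and to several variables. Their theorem is the subject of
this note. Related distance formulas in $\mathbb R^n$ have since been proved
by means of wavelets; see \cite{DSYYZ}.

\medskip

\noindent Let $\Bn$ and $\Sn$ be the unit ball and the unit sphere of $\Cn$,
with normalized measures $v$ and $\sigma$. In polar coordinates,
$dv=2n\,r^{2n-1}\,dr\,d\sigma$. The hyperbolic volume of $E\subset\Bn$ is
\[
V_h(E)=\int_E d\lambda_n,\qquad
d\lambda_n(z)=\frac{dv(z)}{(1-|z|^2)^{n+1}}.
\]
We fix an aperture $\alpha>2$ and, for $\zeta\in\Sn$ and $z\in\Bn$, put
\[
\Gamma(\zeta)=\Big\{z\in\Bn:|1-\langle z,\zeta\rangle|<\frac\alpha2(1-|z|^2)\Big\},
\qquad I(z)=\{\zeta\in\Sn: z\in\Gamma(\zeta)\}.
\]
A holomorphic function $f$ on $\Bn$ is in $H^p(\Bn)$ if
$\sup_{r<1}\int_{\Sn}|f(r\zeta)|^p\,d\sigma(\zeta)$ is finite. With
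$Rf=\sum_j z_j\,\partial f/\partial z_j$, its area function is given by
\[
Af(\zeta)^2=\int_{\Gamma(\zeta)}(1-|z|^2)^2\,|Rf(z)|^2\,d\lambda_n(z).
\]
As in \cite{MN} and \cite{GMP}, we recognize $H^p$ functions by the
classical area theorem; see \cite{AB} or \cite[Theorem 5.3]{Pau}.

\begin{otherth}\label{area}
For $0<p<\infty$, a holomorphic function $f$ on $\Bn$ lies in $H^p(\Bn)$
precisely when $Af\in L^p(\Sn)$.
\end{otherth}

\noindent The Bloch space $\Bl=\Bl(\Bn)$ is normed by $|f(0)|+\|f\|_\Bl$,
where $\|f\|_\Bl=\sup_{z}(1-|z|^2)|Rf(z)|$, and the relevant level sets are
\[
\Omep(f)=\{z\in\Bn:(1-|z|^2)|Rf(z)|\ge\eps\}.
\]
We can now state the result of \cite{GMP}.

\begin{theorem}\label{main}
Let $0<p<\infty$ and $f\in\Bl(\Bn)$. The function $f$ belongs to the closure
of $H^p(\Bn)\cap\Bl$ in $\Bl$ if and only if
\begin{equation}\label{cond}
\int_{\Sn}V_h\big(\Gamma(\zeta)\cap\Omep(f)\big)^{p/2}\,d\sigma(\zeta)<\infty
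\qquad\text{for every }\eps>0.
\end{equation}
\end{theorem}

\noindent The difficult implication is the sufficiency of \eqref{cond}. In
\cite{GMP}, a reproducing formula is restricted to $\Omep(f)$, following
Jones, and the area function of the resulting approximant is bounded by a
potential of $\Omep(f)$. This uses the Forelli--Rudin estimate and a
two-kernel estimate of Ortega and F\`abrega \cite{OF}. The potential is then
handled with Luecking's tent space inequality \cite[Proposition 1]{Lue}, in
the version for the ball from \cite{Ar,Jev}. That inequality holds for
arbitrary measures, and it requires a kernel whose order grows as $p\to0$.

We keep Jones's construction, the passage to a potential, and the short
proof of necessity from \cite{MN,GMP}, but we quote none of these three
estimates. The first two give way to integrals in one real variable. The
main simplification concerns the third. The measure at hand is dominated by
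$\lambda_n$, so its potential grows at most logarithmically as the set is
exhausted by balls $|w|<r$. Consequently \emph{every} power of the truncated
potential, positive or negative, varies slowly on the sphere, and it is
enough to differentiate in $r$. No maximal function, duality or atomic
decomposition is needed, and one kernel serves for all $p$. Expanding a power
of a sum along its partial sums is a familiar device; see for instance
\cite{COV}. The use of bounded increments is modelled on L\'evy's conditional
Borel--Cantelli lemma; see \cite{Fr}.

\medskip

\noindent Apart from Theorem \ref{area}, we use only four textbook facts
about the ball. Constants implied by $\lesssim$ and $\simeq$ depend at most
on $n$, on $\alpha$ and, in Lemma \ref{pot}, on $s$. First, the triangle
inequality for $|1-\langle z,w\rangle|^{1/2}$
\cite[Proposition 5.1.2]{Ru} gives
\begin{equation}\label{tri}
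|1-\langle z,w\rangle|\le2\,|1-\langle z,a\rangle|+2\,|1-\langle a,w\rangle|,
\qquad z,w,a\in\overline{\Bn}.
\end{equation}
Second, the Poisson kernel has integral one \cite[Section 3.3]{Ru}:
\begin{equation}\label{poisson}
\int_{\Sn}\frac{d\sigma(\zeta)}{|1-\langle z,\zeta\rangle|^{2n}}
=\frac1{(1-|z|^2)^n},\qquad z\in\Bn.
\end{equation}
Third, for $\xi\in\Sn$ the cap $\{\zeta\in\Sn:|1-\langle\xi,\zeta\rangle|<t\}$
has measure comparable to $\min\{t,1\}^n$ \cite[Proposition 5.1.4]{Ru}. Since
$I(r\xi)$ lies between the caps with $t=(\frac\alpha2-1)(1-r)$ and
$t=(\alpha+1)(1-r)$, we have
\begin{equation}\label{shadow}
\sigma(I(z))\simeq(1-|z|^2)^n.
\end{equation}
Finally \cite[Theorem 2.2]{Zhu}, there is a constant $c_n>0$ such that every
holomorphic $h$ with $(1-|w|^2)^{n+1}h(w)\in L^1(v)$ satisfies
\begin{equation}\label{rep}
h(z)=c_n\int_{\Bn}\frac{h(w)\,(1-|w|^2)^{n+1}}{(1-\langle z,w\rangle)^{2n+2}}\,dv(w).
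\end{equation}

\section{Proof of Theorem \ref{main}.}

\noindent Suppose that $f$ is in the closure. Given $\eps>0$, choose
$g\in H^p\cap\Bl$ with $\|f-g\|_\Bl\le\eps/2$. Then
$(1-|z|^2)|Rg(z)|\ge\eps/2$ on $\Omep(f)$, so that
\[
V_h\big(\Gamma(\zeta)\cap\Omep(f)\big)\le4\eps^{-2}Ag(\zeta)^2,
\]
and \eqref{cond} follows from Theorem \ref{area}.

\medskip

\noindent Conversely, assume \eqref{cond}, fix $\eps>0$ and write
$\Omega=\Omep(f)$. Define a holomorphic function $g$ by $g(0)=f(0)$ and
\[
Rg(z)=c_n\int_\Omega Rf(w)
\left[\frac1{(1-\langle z,w\rangle)^{2n+2}}-1\right](1-|w|^2)^{n+1}\,dv(w).
\]
This is possible because the right side is holomorphic and vanishes at the
origin. By \eqref{rep} and $Rf(0)=0$, the same integral taken over $\Bn$
equals $Rf(z)$. The bracket is $\lesssim|1-\langle z,w\rangle|^{-2n-2}$ in
modulus, and therefore
\[
|Rg|\lesssim\|f\|_\Bl\,H_\Omega,\qquad
|Rf-Rg|\lesssim\eps\,H_{\Bn\setminus\Omega},
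\]
where
\[
H_E(z)=\int_E\frac{(1-|w|^2)^n}{|1-\langle z,w\rangle|^{2n+2}}\,dv(w).
\]
Polar coordinates and \eqref{poisson}, applied at the point $rz$, give
\[
H_E(z)\le2n\int_0^1\frac{(1-r^2)^n\,dr}{(1-r|z|)^2\,(1-r^2|z|^2)^n}
\le2n\int_0^1\frac{dr}{(1-r|z|)^2}=\frac{2n}{1-|z|}.
\]
Hence $\|g\|_\Bl\lesssim\|f\|_\Bl$ and $\|f-g\|_\Bl\lesssim\eps$. As $\eps$
is arbitrary, the theorem will be proved once we show that $Ag\in L^p(\Sn)$.

\medskip

\noindent Let $z\in\Gamma(\zeta)$ and $w\in\Bn$. Since
$|1-\langle z,\zeta\rangle|\le\alpha(1-|z|)\le\alpha|1-\langle z,w\rangle|$,
inequality \eqref{tri} shows that
$1-|z|+|1-\langle\zeta,w\rangle|\lesssim|1-\langle z,w\rangle|$. Moreover,
$r\xi\in\Gamma(\zeta)$ means that $\xi\in I(r\zeta)$. So by \eqref{shadow},
\[
\int_{\Gamma(\zeta)}\frac{(1-|z|^2)\,d\lambda_n(z)}{|1-\langle z,w\rangle|^{2n+2}}
\lesssim\int_0^1\frac{dr}{(1-r+|1-\langle\zeta,w\rangle|)^{2n+2}}
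\le\frac1{|1-\langle\zeta,w\rangle|^{2n+1}}.
\]
Bounding one factor $(1-|z|^2)|Rg(z)|$ by $\|g\|_\Bl$ and using Fubini's
theorem, we get
\[
Ag(\zeta)^2\lesssim\|f\|_\Bl^2\int_{\Gamma(\zeta)}(1-|z|^2)H_\Omega(z)\,d\lambda_n(z)
\lesssim\|f\|_\Bl^2\int_\Omega k(\zeta,w)^{2n+1}\,d\lambda_n(w),
\]
where
\[
k(\zeta,w)=\frac{1-|w|^2}{|1-\langle\zeta,w\rangle|}\le2.
\]
The following lemma, with $E=\Omega$ and $s=p/2$, now yields $Ag\in L^p(\Sn)$
and completes the proof of the theorem.

\begin{lemma}\label{pot}
Let $0<s<\infty$, let $E\subset\Bn$ be measurable, and put
$N(\zeta)=V_h(\Gamma(\zeta)\cap E)$. Then
\[
\int_{\Sn}\Big(\int_E k(\zeta,w)^{2n+1}\,d\lambda_n(w)\Big)^s d\sigma(\zeta)
\lesssim1+\int_{\Sn}N^s\,d\sigma.
\]
\end{lemma}

\begin{proof}
For $0\le r<1$ let $E_r=\{w\in E:|w|<r\}$ and
\[
G_r(\zeta)=1+\int_{E_r}k(\zeta,w)^{2n+1}\,d\lambda_n(w).
\]
By monotone convergence it suffices to bound $\int_{\Sn}G_\rho^s\,d\sigma$
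uniformly in $\rho<1$. We have $k(\zeta,r\xi)=k(\xi,r\zeta)\le2$ for
$\xi\in\Sn$, so polar coordinates and \eqref{poisson} show that $G_r(\zeta)$
is locally absolutely continuous in $r$, with
$0\le\partial_rG_r(\zeta)\le4n/(1-r)$. Since $G_t\ge1$, it follows that
\begin{equation}\label{log}
G_t\le G_r\le\Big(1+4n\log\frac{1-t}{1-r}\Big)G_t,\qquad0\le t\le r<1.
\end{equation}

We claim that
\begin{equation}\label{slow}
k(\zeta,w)\,G_{|w|}(\zeta)^{s-1}\lesssim G_{|w|}(\eta)^{s-1},
\qquad w\in\Bn,\ \zeta\in\Sn,\ \eta\in I(w).
\end{equation}
Put $r=|w|$, $d=|1-\langle\zeta,w\rangle|\ge1-r$ and $t=\max\{1-d,0\}\le r$.
By \eqref{tri}, $|1-\langle\zeta,\eta\rangle|\lesssim d$. If $|a|<t$, then
$|1-\langle\zeta,a\rangle|$ and $|1-\langle\eta,a\rangle|$ both exceed $d$,
so they are comparable, again by \eqref{tri}. Thus
$G_t(\zeta)\simeq G_t(\eta)$. By \eqref{log}, the quotient
$G_r(\zeta)/G_r(\eta)$ and its reciprocal are then $\lesssim1+\log x$, where
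$x=d/(1-r)\ge1$. As $(1+\log x)^{|s-1|}\lesssim x\le2/k(\zeta,w)$, the claim
follows.

Multiply \eqref{slow} by $k(\zeta,w)^{2n}$, integrate in $\zeta$ using
\eqref{poisson}, and average over $\eta\in I(w)$ using \eqref{shadow}. The
result is
\[
\int_{\Sn}G_{|w|}(\zeta)^{s-1}k(\zeta,w)^{2n+1}\,d\sigma(\zeta)
\lesssim\int_{I(w)}G_{|w|}(\eta)^{s-1}\,d\sigma(\eta).
\]
On the other hand, the chain rule in $r$ gives
\[
G_\rho(\zeta)^s=1+s\int_{E_\rho}G_{|w|}(\zeta)^{s-1}k(\zeta,w)^{2n+1}\,d\lambda_n(w).
\]
Combining the last two formulas with Fubini's theorem, we obtain
\begin{equation}\label{key}
\int_{\Sn}G_\rho^s\,d\sigma\le1+C\int_{\Sn}
\Big(\int_{\Gamma(\eta)\cap E_\rho}G_{|w|}(\eta)^{s-1}\,d\lambda_n(w)\Big)d\sigma(\eta).
\end{equation}

If $s\ge1$, the inner integral is at most $G_\rho(\eta)^{s-1}N(\eta)$. By
Young's inequality $CG_\rho^{s-1}N\le\frac12G_\rho^s+C'N^s$, and the first
term can be absorbed on the left of \eqref{key} because $G_\rho$ is bounded.

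If $s<1$, put $N_r(\eta)=V_h(\Gamma(\eta)\cap E_r)$. Since
$k(\eta,\cdot)>2/\alpha$ on $\Gamma(\eta)$, we have $G_r\gtrsim1+N_r$. The
inner integral is therefore
\[
\lesssim\int_0^\rho(1+N_r)^{s-1}\,\partial_rN_r\,dr
=\frac{(1+N_\rho)^s-1}{s}\le\frac{N^s}{s}.
\]
In both cases \eqref{key} gives the required bound.
\end{proof}

\noindent Lemma \ref{pot} is not a special case of Luecking's inequality. For
$s<n/(2n+1)$ it becomes false if the restriction of $\lambda_n$ to $E$ is
replaced by a general measure. Indeed, for a point mass of size
$(1-|a|)^{-n/s}$ at $a$, the right side stays bounded as $|a|\to1$, whereas
the left side is $\gtrsim(1-|a|)^{(2n+1)s-n}$.

\section{The case $p=\infty$.}

\noindent Although the function $g$ above does not depend on $p$, the method
says nothing about $H^\infty$, for which Theorem \ref{area} has no analogue.
Theorem \ref{main} itself fails at this endpoint. As shown in \cite{GMP}, the
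Blaschke product $B$ with zeros $1-2^{-j}$ is a bounded function for which
$V_h(\Gamma(\zeta)\cap\Omep(B))$ is not essentially bounded when $\eps$ is
small. The question of describing the closure of $H^\infty(\D)$ in $\Bl$ goes
back to Anderson, Clunie and Pommerenke \cite{ACP}. A recent preprint of Hu
and Zhou \cite{HZ} gives an answer of a different kind, in terms of a
John--Nirenberg type condition on the means of $f$ over unions of arcs.

\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and
the strong law, with the Poisson approximation as a by-product},
Ann. Probab. 1 (1973), 910--925.
\end{thebibliography}

\end{document}
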